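\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\side}{\operatorname{side}}

\begin{document}
\title{\bf\large Dimension drop for harmonic measure on three-dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that harmonic measure on three-dimensional loop-erased random walk (LERW) lives on a polynomially small part of the path. LERW run to distance $n$ has about $n^\beta$ vertices, where $\beta$ is the growth exponent. We show that with high probability $n^{\beta-c}$ of them carry all but $n^{-c}$ of the harmonic measure. In the scaling limit, harmonic measure is carried by a set of Hausdorff dimension at most $\beta-c$, and it is singular with respect to the measure that defines the natural parametrization. It also vanishes on sets of dimension less than $1+c$, in contrast with Makarov's theorem in the plane.
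\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Introduction and main results}

A particle diffusing towards a fractal set is usually absorbed by its exposed parts before it can reach the rest. One therefore expects the hitting distribution, or harmonic measure, to be carried by a subset whose dimension is strictly smaller than that of the fractal. This is known as \emph{dimension drop}. Makarov \cite{Mak} proved that harmonic measure has dimension one in every simply connected planar domain, and Carleson \cite{Car} studied the phenomenon for Cantor sets. In $\R^d$, Bourgain \cite{Bou} proved that the dimension is at most $d-c_d$; see \cite{L93,BM} for lattice versions of the theorems of Makarov and Bourgain.

Sets of codimension larger than one are less well understood. Bourgain's bound says nothing about them, and Azzam's theorem \cite{Azz} on dimension drop for Ahlfors regular boundaries requires codimension less than one. In fact there are regular Cantor sets of small dimension for which no drop occurs \cite{DJJ}. The closest result to ours is due to Lawler \cite{L98}, who proved dimension drop for Brownian paths as a consequence of the strict concavity of the Brownian intersection exponent.

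In this article we treat the loop-erased random walk (LERW), the simple path introduced in \cite{L80} which is left after the loops of a simple random walk have been removed in the order of their creation. For $d\ge4$ its scaling limit is Brownian motion \cite[Chapter 7]{L91}, which an independent Brownian motion does not hit. For $d=2$ the limit is $\mathrm{SLE}_2$ \cite{LSW}, and by Makarov's theorem the dimension drops from $5/4$ to $1$.

This leaves $d=3$. Here the scaling limit exists \cite{Koz} and is a simple curve \cite{SS}. Its Hausdorff dimension is the growth exponent $\beta\in(1,5/3]$ \cite{S1,S2}. Thus the curve is hit by Brownian motion, but it has codimension larger than one, and there is no explicit description of it to compute with. To our knowledge it was not known whether its harmonic measure has dimension smaller than $\beta$, or even whether it is singular with respect to the natural measure on the curve. We prove both.

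\medskip

Let $\gamma_n$ be the loop-erasure of a simple random walk on $\Z^3$, started at the origin and stopped when it leaves the Euclidean ball of radius $n$. Its expected number of vertices is of order $n^\beta$ \cite{LS1}. Let $H_n$ be the harmonic measure of $\gamma_n$ from infinity, a probability measure on its vertices. Our first result is on the lattice.

\begin{thm}\label{thm:discrete}
There exists $c>0$ such that for all large $n$, with probability at least $1-n^{-c}$:
\begin{itemize}
\item[\rm(i)] there is a set $U\subset\gamma_n$ with $|U|\le n^{\beta-c}$ and $H_n(U)\ge1-n^{-c}$;
\item[\rm(ii)] $H_n(x)\le n^{-1-c}$ for every $x\in\gamma_n$.
\end{itemize}
\end{thm}

In particular, all but $2n^{\beta-c/2}$ vertices of $\gamma_n$ have harmonic measure at most $n^{-\beta-c/2}$, which is smaller than the average by a power of $n$.

Now let $\K$ be the scaling limit of $n^{-1}\gamma_n$. Li and Shiraishi \cite{LS2} proved that the rescaled counting measure on $\gamma_n$ converges to a measure $\mu$ on $\K$, which gives $\K$ its natural parametrization. By \cite{HTLS}, $\mu$ is a multiple of the Minkowski content. For $w\in\R^3\setminus\K$, let $\omega^w(F)$ be the probability, given $\K$, that Brownian motion started at $w$ hits $\K$ and does so first at a point of $F$.

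\begin{thm}\label{thm:limit}
There exists $c>0$ such that almost surely, for every $w\notin\K$, the measure $\omega^w$ is non-zero and has the following properties.
\begin{itemize}
\item[\rm(i)] It is carried by a Borel set of Hausdorff dimension at most $\beta-c$, and it is singular with respect to $\mu$.
\item[\rm(ii)] There is $C=C(\K,w)<\infty$ such that every ball of radius $r$ has $\omega^w$-measure at most $Cr^{1+c}$. In particular $\omega^w$ vanishes on sets of dimension less than $1+c$.
\end{itemize}
\end{thm}

\begin{rem}
{\rm 1)} The substance of both theorems is part {\rm(i)}. Part {\rm(ii)} can also be read off from the hittability estimates of {\rm\cite{Koz,SS}}. We include it because it costs only a few lines here.

\medskip\noindent
{\rm 2)} By {\rm\cite{CCLS}}, $\K$ is also the scaling limit of LERW on many other three-dimensional networks, including supercritical percolation clusters. Theorem \ref{thm:limit} therefore applies to these limits as well.

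\medskip\noindent
{\rm 3)} The constant $c$ is not explicit. We do not prove that $\omega^w$ is exact dimensional, and we do not identify its dimension.
\end{rem}

\subsection{A few words on the proof}

Let $\nu$ be the uniform probability measure on $\gamma_n$. Following Bourgain \cite{Bou} and Batakis \cite{Bat}, we consider the affinity $\sum_Q\sqrt{H_n(Q)\nu(Q)}$ of a family of disjoint cubes. It cannot increase when a cube is subdivided, and it drops by a fixed factor when the two measures split the cube in visibly different proportions. We need such a drop on a positive fraction of the scales.

The drop comes from a local configuration that we call a \emph{screen}, in which the curve passes through every cell of a cube that is $2m$ cells wide. Harmonic measure reaches the central cell with probability $e^{-cm}$, while that cell contains a fraction of the length which is only polynomially small in $m$.

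The difficulty is that screens must be found near points chosen according to $H_n$, and little is known about the curve seen from such a point. We avoid this by finding screens near \emph{all} points, in the manner of Aizenman and Burchard \cite{AB}. Two observations make this possible. First, the existence in an annulus of a long path of the uniform spanning tree (UST) without a screen is an increasing event. Negative association therefore decouples different annuli at no cost, and no separation lemma is needed. Second, a long path of the UST is shared by the branch from some nearby point of a fixed net. It is then enough to build screens along a LERW as it moves away from its starting point, where a free half-space is available.

Sections \ref{sec:notation} and \ref{sec:lerw} contain notation, the results that we quote, and regularity estimates for paths in the UST. Screens are constructed in Section \ref{sec:screens}. The key multi-scale estimate, Proposition \ref{prop:key}, is proved in Section \ref{sec:key} together with Theorem \ref{thm:discrete}. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}.

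\section{Notation and background}\label{sec:notation}
\subsection{General notation}

Distances and diameters are taken in the supremum norm $\|\cdot\|$. We write $B(x,r)=\{y\in\Z^3:\|y-x\|\le r\}$ and $\mathbf e_1=(1,0,0)$. An \emph{arc} is a finite self-avoiding nearest-neighbour path. We identify it with its set of vertices or its set of edges, and $|\lambda|$ is the number of its vertices. A function of a set of edges is \emph{increasing} if it cannot decrease when edges are added. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Random walk and capacity}

Let $S$ be simple random walk on $\Z^3$, with law $P_x$ when started at $x$. Its Green's function satisfies $G(x,y)\asymp(1+\|x-y\|)^{-1}$. For a finite set $A$, let $\tau_A\ge0$ be the hitting time of $A$. For $y\in A$ put
\[
e_A(y)=P_y(S\text{ never returns to }A),\qquad \cp(A)=\sum_{y\in A}e_A(y),\qquad H_A(y)=\frac{e_A(y)}{\cp(A)}.
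\]
Thus $H_n=H_{\gamma_n}$. We use the following standard facts \cite[Chapter 6]{LL}. Capacity is increasing in $A$, and $P_w(\tau_A<\infty)=\sum_yG(w,y)e_A(y)$. The measure $H_A$ is the limit as $\|w\|\to\infty$ of the law of $S(\tau_A)$ under $P_w(\,\cdot\mid\tau_A<\infty)$, and
\begin{equation}\label{eq:pole}
P_w\big(\tau_A<\infty,\ S(\tau_A)=y\big)\le C H_A(y)\qquad\text{if }A\subset B(0,r)\text{ and }\|w\|\ge4r.
\end{equation}
Summing the identity $\sum_yG(x,y)e_A(y)=1$ over $x\in A$ gives
\begin{equation}\label{eq:caplower}
\cp(A)\ge|A|\Big/\max_{y\in A}\sum_{x\in A}G(x,y).
\end{equation}

Finally, let $r\ge1$ and $A\subset B(x,r)$. For $y\in A$ let $e'(y)\ge e_A(y)$ be the probability that the walk from $y$ leaves $B(x,2r)$ before returning to $A$. By the last-exit decomposition, the walk from $x$ hits $A$ before leaving $B(x,2r)$ with probability $\sum_yG_{B(x,2r)}(x,y)e'(y)$. The killed Green's function here is at least $c/r$. Hence
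\begin{equation}\label{eq:hit}
P_x\big(S\text{ hits }A\text{ before leaving }B(x,2r)\big)\ge\frac{c\,\cp(A)}r,
\qquad\sum_{y\in A}e'(y)\le Cr.
\end{equation}

\section{Loop-erased random walk and the uniform spanning tree}\label{sec:lerw}
\subsection{Properties of LERW}

Consider a path which is finite or visits each vertex finitely often. The \emph{last-exit edge} of a visited vertex, other than the terminal one, is the edge along which the path leaves it for the last time. The loop-erasure $\LE$ of the path is obtained by following last-exit edges from the starting point. The infinite LERW from $x$ is $\gamma^x=\LE(S[0,\infty))$ under $P_x$.

We use the domain Markov property \cite[Proposition 7.3.1]{L91}: given an initial segment $A$ of $\gamma^0$, the remainder is the loop-erasure of a walk from the tip of $A$ conditioned never to return to $A$. We also need three further results.

\begin{thm}[{\cite[Theorems 1.1--1.3]{LS2}, \cite[Theorem 1.2]{SS}}]\label{thm:LS}
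There are numbers $f_n\asymp n^\beta$ such that the linearly interpolated curves $u\mapsto n^{-1}\gamma_n(f_nu)$ converge in law to an injective continuous curve, whose range is $\K$. The convergence is that of the durations together with uniform convergence after linear rescaling of time. Jointly, $f_n^{-1}\sum_{x\in\gamma_n}\delta_{x/n}$ converges to a non-atomic measure $\mu$ on $\K$. The set $\K$ meets the unit sphere in a single point.
\end{thm}

\begin{lem}[{\cite[Theorem 8.4]{S1}, \cite[Lemma 4.6]{LS3}; see \cite[Section 9.2]{LS2} for this form}]\label{lem:tail}
Let $r,u\ge1$, and suppose that $B(x,r)$ is at distance at least $20r$ from the Euclidean sphere of radius $n$. Then
\[
P\big(|\gamma_n\cap B(x,r)|\ge ur^\beta\big)\le Ce^{-cu}.
\]
\end{lem}

Letting $n\to\infty$, we get the same bound for $\gamma^0$ and every cube $B(x,r)$.

\begin{lem}[{\cite[Lemma 4.6]{Koz}, \cite[Section 3]{SS}}]\label{lem:hittable}
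For every $p$ there is $C$ such that for $1\le s<r$ the following holds with probability at least $1-C(s/r)^p$. From every point of $B(0,s)$, an independent walk hits $\gamma^0$ before leaving $B(0,r)$ with probability at least $1/2$.
\end{lem}

(In the form given in \cite{Koz}, the walk starts at the centre and avoids the part of the curve in the annulus with probability at most a power of $s/r$. Other starting points are covered by the Harnack inequality.)

\subsection{The uniform spanning tree}

Let $\U$ be the UST of $\Z^3$, viewed as a random set of edges; we refer to \cite{BLPS,LP} for background. Each vertex $x$ has a branch to infinity in $\U$. It has the law of $\gamma^x$, and we denote it by the same symbol. Two branches coincide after they meet. By Wilson's algorithm, given finitely many branches, a further branch up to the time it meets their union is the loop-erasure of a walk stopped on that union.

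The UST is negatively associated \cite{FM}. That is, if $F_1,\dots,F_k\ge0$ are increasing and depend on disjoint finite sets of edges, then
\begin{equation}\label{eq:NA}
E\prod_iF_i(\U)\le\prod_iEF_i(\U).
\end{equation}
The wired spanning tree of a finite set, viewed as a set of edges of $\Z^3$, is stochastically dominated by $\U$. The path $\gamma_n$ is a branch of such a tree. So for every increasing $F$ depending on finitely many edges,
\begin{equation}\label{eq:dom}
EF(\gamma_n)\le EF(\U).
\end{equation}
The same is true of the whole set $\mathcal L$ of last-exit edges of $S[0,\infty)$.

\begin{lem}\label{lem:lastexit}
For every $x$ and every increasing $F$ depending on finitely many edges, $E_xF(\mathcal L)\le EF(\U)$.
\end{lem}

\begin{proof}
Identify the complement of $B(x,N)$ to one vertex $\partial$. Consider the chain which moves as simple random walk in $B(x,N)$ and jumps from $\partial$ to $x$. It drives a chain on spanning trees oriented towards the current position: at each step, add the edge traversed and delete the edge leaving the new position. By the Markov chain tree theorem \cite{AT}, the measure that weights a tree by the product of the transition probabilities of its edges is stationary. Its restriction to trees rooted at $\partial$ is uniform, and is stationary for the chain observed at successive visits to $\partial$. After one excursion from $\partial$, the tree contains the last-exit edges of a walk from $x$ stopped at $\partial$. These edges are therefore dominated by the wired spanning tree of $B(x,N)$, and so by $\U$. Now let $N\to\infty$ and use transience.
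\end{proof}

\subsection{Regularity of arcs in the tree}

We begin with a single branch.

\begin{lem}\label{lem:regular}
For $\epsilon,\delta\in(0,1)$ there is $a>0$ such that for all large $r$, with probability at least $1-\epsilon$:
\begin{itemize}
\item[\rm(i)] every subarc $\lambda\subset B(0,r)$ of $\gamma^0$ with $\diam\lambda\ge\delta r$ has $|\lambda|\ge ar^\beta$ and $\cp(\lambda)\ge ar$;
\item[\rm(ii)] any two vertices of $\gamma^0\cap B(0,r)$ at distance at most $ar$ are joined by a subarc of $\gamma^0$ of diameter at most $\delta r$.
\end{itemize}
\end{lem}

\begin{proof}
Take $n=\lceil M^2r\rceil$ and build $\gamma_n$ and $\gamma^0$ from the same walk. With probability $1-O(1/M)$ the walk does not return to $B(0,r)$ after leaving $B(0,Mr)$, and does not return to $B(0,Mr)$ after leaving the Euclidean ball of radius $n$. Then $\gamma^0$, up to its last visit to $B(0,r)$, is an initial segment of $\gamma_n$. Fix $M$ large.

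For $b,\delta'>0$, consider the curves $\eta$ such that $\diam\eta[u,v]<\delta'$ whenever $v-u\le b$ or $\|\eta(u)-\eta(v)\|\le b$. They form an open set, and every injective curve belongs to it when $b$ is small enough. So Theorem \ref{thm:LS} gives (ii) and the bound on $|\lambda|$ in (i).

For the capacity, let $s_j=2^{1-j}r$. By Lemma \ref{lem:tail} and a union bound over $C8^j$ cubes for each $j$, if $A$ is large then with probability close to one
\[
|\gamma^0\cap B(y,s_j)|\le A(j+1)s_j^\beta\qquad\text{for all }y\in B(0,r)\text{ and all }j\ge0\text{ with }s_j\ge1.
\]
Since $\beta>1$, this gives $\sum_{x\in\lambda}G(x,y)\le CAr^{\beta-1}$ for all $y\in\lambda$. Now apply \eqref{eq:caplower}.
\end{proof}

The next lemma reduces questions about all long arcs of $\U$ to questions about a bounded number of branches. It is a version of Schramm's finiteness theorem \cite{Sch}, and the same mesh argument is used in three dimensions in \cite{ACHS}.

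\begin{lem}\label{lem:finite}
For $\delta\in(0,1)$ and $p\ge1$ there is $C$ with the following property. For all $r\ge1$ and $\theta\in(0,1)$ there is a deterministic $\Lambda\subset B(0,2r)$ with $|\Lambda|\le C\theta^{-3}$ such that, with probability at least $1-C\theta^p$, every arc $\lambda\subset B(0,r)$ of $\U$ satisfies:
\begin{itemize}
\item[\rm(i)] each vertex of $\lambda$ at distance more than $\delta r$ from both its endpoints lies on $\bigcup_{y\in\Lambda}\gamma^y$;
\item[\rm(ii)] if $\diam\lambda>4\delta r$, then $\lambda$ contains a subarc of some $\gamma^y$, $y\in\Lambda$, of diameter at least $(\diam\lambda-4\delta r)/2$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\theta_k=2^{-k}\theta$ and $R_k=r+2r\sum_{j\ge k}\theta_j^{1/4}$. We may assume that $\theta$ is so small that $R_0\le(1+\delta)r$. Let $k_*$ be the first $k$ with $\theta_kr<1$. For $k\le k_*$ choose $\Lambda_k\subset B(0,R_k)$, with $|\Lambda_k|\le C\theta_k^{-3}$, such that every vertex of $B(0,R_k)$ is within $\theta_kr$ of $\Lambda_k$. In particular $\Lambda_{k_*}\supset B(0,r)$. Let $\mathcal T_k$ be the union of the branches from $\Lambda_0\cup\dots\cup\Lambda_k$, and take $\Lambda=\Lambda_0$.

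Let $k<k_*$. Apply Lemma \ref{lem:hittable} to each branch from $\Lambda_k$, with radii $\theta_kr$ and $\theta_k^{1/2}r$ and exponent $2p+6$. Outside an event of probability $C\theta_k^p$, a walk from any point of $B(0,R_k)$ then hits $\mathcal T_k$ before moving a distance $3\theta_k^{1/2}r$ with probability at least $1/2$. By the strong Markov property and Wilson's algorithm, for $x\in\Lambda_{k+1}$ the conditional probability that $\gamma^x$ leaves $B(x,\theta_k^{1/4}r)$ before meeting $\mathcal T_k$ is at most $C\exp(-c\theta_k^{-1/4})$. Summing over $x$ and $k$, we see that with probability at least $1-C\theta^p$ this happens for no $x$ and no $k$.

On this event, the branch from any vertex of $\mathcal T_{k+1}$ reaches $\mathcal T_k$ along an arc of diameter at most $2\theta_k^{1/4}r$. Hence the branch from any $x\in B(0,r)$ meets $\mathcal T_0$ before leaving $B(x,\delta r)$, and afterwards follows some $\gamma^y$ with $y\in\Lambda$. An arc of $\U$ consists of initial segments of the branches from its two endpoints. So it is a concatenation of at most four pieces: two that stay within $\delta r$ of an endpoint, and two subarcs of branches from $\Lambda$. Both claims follow.
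\end{proof}

For a set of edges $\Gamma$ and an integer $r\ge1$, the \emph{trunk} $\Tr_r(\Gamma)$ is the set of vertices $v$ lying on an arc of $\Gamma$ which is contained in $B(v,r)$ and has both endpoints at distance $r$ from $v$. It is increasing in $\Gamma$. If $\Gamma$ is an arc, then $\Tr_r(\Gamma)$ contains all its vertices at distance at least $r$ from both endpoints.

\begin{cor}\label{cor:tree}
{\rm(i)} For $\epsilon>0$ there is $a\in(0,1)$ such that for all large $t$, with probability at least $1-\epsilon$, every arc $\lambda\subset B(0,t)$ of $\U$ with $\diam\lambda\ge t/10$ has $|\lambda|\ge at^\beta$ and $\cp(\lambda)\ge at$.

{\rm(ii)} Every moment of $r^{-\beta}|\Tr_r(\U)\cap B(0,32r)|$ is bounded uniformly in $r\ge1$.
\end{cor}

\begin{proof}
For (i), use Lemma \ref{lem:finite}(ii) with $\delta=1/100$ and $\theta$ small, and apply Lemma \ref{lem:regular}(i) to each branch from $\Lambda$. For (ii), use Lemma \ref{lem:finite}(i) with radius $33r$ and $\delta=1/100$, and apply Lemma \ref{lem:tail} with $u=1/\theta$ to each branch from $\Lambda$. The variable exceeds $C\theta^{-4}$ with probability at most $C\theta^p+C\theta^{-3}e^{-c/\theta}$, and $p$ is arbitrary.
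\end{proof}

\section{Screens}\label{sec:screens}

In this section we define screens, show that they shield their centre, and prove that with high probability every long arc of $\U$ contains one.

\subsection{Definition and the shielding estimate}

Screens will be built from the following elementary step. Let $t$ be a large integer, and let $z,z'\in\Z^3$ differ by $t$ times a coordinate vector. The \emph{tube} $T(z,z')$ is the set of vertices within distance $t/50$ of the segment $[z,z']$. Its \emph{core} $Z(z,z')$ consists of those vertices of the tube whose coordinate along the segment is within $t/10$ of that of the midpoint. Note that $Z(z,z')\subset B(z,t)\cap B(z',t)$.

\begin{lem}\label{lem:step}
There are $a_0,c_0\in(0,1)$ and $t_0\ge100$ such that for $t\ge t_0$, a walk started anywhere in $B(z,t/100)$ and stopped on hitting $B(z',t/100)$ has the following properties with probability at least $c_0$:
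\begin{itemize}
\item[\rm(a)] it stops before leaving $T(z,z')$;
\item[\rm(b)] every arc $\lambda\subset Z(z,z')$ of diameter at least $t/10$ formed by its last-exit edges satisfies
\begin{equation}\label{eq:solid}
|\lambda|\ge a_0t^\beta\qquad\text{and}\qquad\cp(\lambda)\ge a_0t.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By the invariance principle, (a) has probability at least some $2c_0>0$. Continue the walk forever. Given the stopped walk, the continuation avoids the core with probability at least some $c'>0$, and in that case the last-exit edges of the vertices of the core do not change. By Lemma \ref{lem:lastexit}, $c'$ times the probability that (a) holds and (b) fails is therefore at most the probability that $\U$ has an arc in $B(z,t)$ of diameter at least $t/10$ violating \eqref{eq:solid}. Choose $a_0$ by Corollary \ref{cor:tree}(i) with $\epsilon=c_0c'$.
\end{proof}

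\begin{dfn}
Let $m\ge10$ and $t\ge t_0$ be integers. A set $A\subset\Z^3$ contains an $(m,t)$-\emph{screen} centred at $z$ if for every $v\in\{-m,\dots,m\}^3$,
\[
|A\cap B(z+tv,t)|\ge a_0t^\beta\qquad\text{and}\qquad\cp\big(A\cap B(z+tv,t)\big)\ge a_0t.
\]
\end{dfn}

This property passes from a set to its supersets.

\begin{lem}\label{lem:shield}
If a finite set $A$ contains an $(m,t)$-screen centred at $z$, then
\[
H_A\big(B(z,2t)\big)\le Ce^{-cm}H_A\big(B(z,mt)\big),
\]
where $c$ and $C$ are universal.
\end{lem}

\begin{proof}
If $y\in B(z,mt)$, then $A\cap B(y,2t)$ has capacity at least $a_0t$. By \eqref{eq:hit}, the walk from $y$ hits $A$ before leaving $B(y,4t)$ with probability at least a universal $q>0$.

Start the walk at $w\notin B(z,mt)$. Let $\sigma_i$ be its hitting time of $B(z,(m-4-5i)t)$, and let $p=P_w(\sigma_0<\infty,\,\sigma_0\le\tau_A)$. Applying the previous bound at time $\sigma_0$ shows that the walk first hits $A$ inside $B(z,mt)$ with probability at least $pq$. To hit $A$ first inside $B(z,2t)$, it must satisfy $\sigma_0\le\tau_A$ and, for each $0\le i<\lfloor(m-6)/5\rfloor$, leave $B(S(\sigma_i),4t)$ without hitting $A$. The $i$-th of these trials is over by time $\sigma_{i+1}$. So this has probability at most $p(1-q)^{\lfloor(m-6)/5\rfloor}$. Compare the two bounds and let $\|w\|\to\infty$.
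\end{proof}

\subsection{Building a screen}

For an integer $R\ge1$, let $\sigma_R$ be the first time that $\gamma^0$ is at distance $R$ from its starting point. Step 1 of the next proof is a variant of an estimate of Masson \cite[Proposition 3.5]{Mas}. LERW is also guided along chains of boxes in \cite{ACHS}.

\begin{prop}\label{prop:build}
There is $c_1>0$ such that for all integers $m\ge10$, $t\ge t_0$ and $R\ge1$,
\[
P\Big(\gamma^0[\sigma_R,\sigma_{R+20mt}]\text{ contains an }(m,t)\text{-screen}\ \Big|\ \gamma^0[0,\sigma_R]\Big)\ge c_1^{m^3}.
\]
\end{prop}

\begin{proof}
Write $s=mt$, $A=\gamma^0[0,\sigma_R]$ and $x=\gamma^0(\sigma_R)$. By symmetry we may assume $x_1=R$, so that $A\subset\{y:y_1\le R\}$. By the domain Markov property, it suffices to find an event of $P_x$-probability at least $c_1^{m^3}e_A(x)$ on which $S$ never returns to $A$ and the part of $\LE(S)$ before it leaves $B(x,14s)$ contains a screen.

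\medskip\noindent\emph{Step 1: leaving the tip.}
Let $p$ be the probability that $S$ reaches distance $s$ from $x$ without returning to $A$. Let $p_+$ be the probability that it does so at a point of the front face $\{y_1=R+s\}$. Define $\xi>0$ by $\cosh\xi=3-2\cos(\pi/2s)$, so that $\xi s\asymp1$. The function
\[
\phi(y)=e^{\xi(y_1-R)}\cos\frac{\pi(y_2-x_2)}{2s}\cos\frac{\pi(y_3-x_3)}{2s}-1
\]
is discrete harmonic and vanishes at $x$. It is non-positive on $A$, at most $e^{\xi s}$ on the front face, and at most $e^{-\xi s}-1$ on the other faces of $B(x,s)$. Optional stopping gives $0\le e^{\xi s}p_+-(1-e^{-\xi s})(p-p_+)$. Hence
\begin{equation}\label{eq:front}
p_+\ge cp.
\end{equation}

\noindent\emph{Step 2: escaping to infinity.}
Let $h(y)=P_y(\tau_A=\infty)$. Let $M\ge1000$ be an even integer, and put $w=x+Ms\,\mathbf e_1$ and $h_*=\min_{B(w,100s)}h$. Reflection in the plane $\{y_1=R+Ms/2\}$ sends $y\in B(x,100s)$ to a point $y'\in B(w,100s)$. Couple walks from $y$ and $y'$ as mirror images until they meet on this plane, and let them move together afterwards. The walk from $y'$ cannot hit $A$ before the meeting, so $h(y)\le h(y')$. The Harnack inequality in $B(w,200s)$ now gives $h\le C_0h_*$ on $B(x,100s)$, with $C_0$ independent of $M$. In particular,
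\begin{equation}\label{eq:esupper}
e_A(x)\le C_0\,p\,h_*.
\end{equation}
A walk from $y\in B(w,4s)$ hits $B(x,100s)$ with probability at most $C/M$. Hence we can fix $M$, as a universal constant, so that
\begin{equation}\label{eq:escape}
P_y\big(S\text{ never hits }A\cup B(x,100s)\big)\ge h_*-\frac CMC_0h_*\ge\frac{h_*}2\qquad\text{for all }y\in B(w,4s).
\end{equation}

\noindent\emph{Step 3: the itinerary.}
Suppose that the walk reaches the front face, as in Step 1, at a point $z_0$. Define a self-avoiding nearest-neighbour path $z_0,\dots,z_N$ in the lattice $z_0+t\Z^3$ as follows. It first makes $9m$ steps in direction $\mathbf e_1$, to the point $g=z_0+9s\,\mathbf e_1$. It then visits every point of the grid $g+t\{0,\dots,2m\}^3$, row by row and layer by layer. Since $2m+1$ is odd, it ends at the corner opposite to $g$. Finally it moves in direction $\mathbf e_1$ until its first coordinate is $R+Ms$. Then $N\le Cm^3$, $z_N\in B(w,3s)$, and the grid lies in $B(x,12s)$.

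Require the walk to perform the step of Lemma \ref{lem:step} for $(z_i,z_{i+1})$, successively for $i=0,\dots,N-1$, and then to avoid $A\cup B(x,100s)$ forever. None of the tubes meets $A$. By \eqref{eq:front}--\eqref{eq:escape}, the whole event has probability at least
\[
p_+\,c_0^N\,h_*/2\ge c_1^{m^3}e_A(x)
\]
for a universal $c_1>0$.

\medskip\noindent\emph{Step 4: the loop-erasure.}
Work on this event. Write $T_j=T(z_j,z_{j+1})$, and let $(z_i,z_{i+1})$ be a step within the grid, with core $Z_i$. Removing the core splits $T_i$ into a part $T_i^-$ containing $z_i$ and a part $T_i^+$ containing $z_{i+1}$. Put
\[
V_i^-=B(x,s)\cup\bigcup_{j<i}T_j\cup T_i^-,\qquad V_i^+=T_i^+\cup\bigcup_{j>i}T_j\cup\big(\Z^3\setminus B(x,100s)\big).
\]
The range of the walk lies in $V_i^-\cup Z_i\cup V_i^+$. Steps of the itinerary without a common endpoint are at distance at least $t$. It follows that $V_i^-$ and $V_i^+$ are at distance more than one from each other, and that they are adjacent to $Z_i$ only through $T_i^-$ and $T_i^+$ respectively. So before its first visit to $V_i^+$, the path $\LE(S)$ crosses $Z_i$ along an arc of diameter at least $t/5-2\ge t/10$. Up to that visit it stays in $V_i^-\cup Z_i\subset B(x,13s)$.

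The core $Z_i$ is visited only during the $i$-th step. The crossing arc is therefore made of last-exit edges of that step, and it satisfies \eqref{eq:solid}. It lies in $B(z_i,t)\cap B(z_{i+1},t)$. Every point of the grid is an endpoint of such a step, so we obtain a screen centred at the centre of the grid.
\end{proof}

\subsection{Every long arc contains a screen}

\begin{prop}\label{prop:onescale}
Let $\epsilon>0$. For every sufficiently large $m$ there is $r_0$ such that the following holds whenever $r\ge r_0$ is a power of two and $t=2^{-m^4}r$. With probability at least $1-\epsilon$:
\begin{itemize}
\item[\rm(a)] every arc $\lambda\subset B(0,10r)$ of $\U$ with $\diam\lambda\ge r$ contains an $(m,t)$-screen;
\item[\rm(b)] $|\Tr_r(\U)\cap B(z,2mt)|\le m^8t^\beta$ for all $z\in B(0,7r)$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:finite} with radius $10r$, with $\delta=1/200$, and with $\theta$ so small that the exceptional probability is at most $\epsilon/4$. The set $\Lambda$ has at most $N_0=N_0(\epsilon)$ points. We work on the event of that lemma.

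We first prove (b). The set $\Tr_r(\U)\cap B(0,9r)$ is covered by the branches from $\Lambda$. Each cube in (b) lies in one of $C2^{3m^4}$ deterministic cubes of radius $3mt$. By Lemma \ref{lem:tail}, the probability that some branch from $\Lambda$ has more than $m^5(3mt)^\beta$ vertices in one of these is at most $CN_02^{3m^4}e^{-cm^5}$. For large $m$ this is less than $\epsilon/4$, and $N_0m^5(3m)^\beta\le m^8$.

We turn to (a). An arc as in (a) contains a subarc of some $\gamma^y$, $y\in\Lambda$, of diameter at least $2r/5$, and this subarc lies in $B(y,30r)$. Let $\mathcal B$ be the event that $\gamma^0$ has a subarc $\lambda\subset B(0,30r)$ of diameter at least $2r/5$ containing no screen. It suffices to show that $P(\mathcal B)\le\epsilon/(2N_0)$.

Apply Lemma \ref{lem:regular} twice. We get constants $b\in(0,1/1000)$ and $b'>0$, independent of $m$, and an event $\mathcal R$ for $\gamma^0$ of probability at least $1-\epsilon/(4N_0)$, on which the following holds for all $v\in\gamma^0\cap B(0,30r)$:
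\begin{itemize}
\item each vertex of $\gamma^0\cap B(v,br)$ is joined to $v$ by a subarc of diameter at most $r/100$;
\item $\cp\big(\gamma^0\cap B(v,br/10)\big)\ge b'r$.
\end{itemize}
Fix a set $\Lambda'$ of at most $Cb^{-3}$ vertices such that every point of $B(0,30r)$ is within $br/10$ of $\Lambda'$. For $y\in\Lambda'$, let $\mathcal N_y$ be the event that $\gamma^y$ contains no screen between its first visits to distances $\lceil r/50\rceil$ and $\lfloor r/10\rfloor$ from $y$. Iterating Proposition \ref{prop:build},
\begin{equation}\label{eq:Ny}
P(\mathcal N_y)\le\exp\Big(-c_1^{m^3}\big\lfloor2^{m^4}/(300m)\big\rfloor\Big),
\end{equation}
which tends to zero as $m\to\infty$.

Condition on $\gamma^0$, and suppose that $\mathcal B\cap\mathcal R$ occurs. Let $u$ be the first vertex of $\lambda$. Let $v$ and $v'$ be its first vertices at distance at least $r/20$ and at least $r/5$ from $u$. By the first property of $\mathcal R$, every vertex of $\gamma^0\cap B(v,br)$ lies on $\lambda$ between $u$ and $v'$. Choose $y\in\Lambda'$ within $br/10$ of $v$. By the second property, \eqref{eq:hit} and Wilson's algorithm, $\gamma^y$ meets $\gamma^0$ before leaving $B(y,2br/5)$ with conditional probability at least some $q>0$ independent of $m$. In that case $\gamma^y$ then follows $\lambda$ up to $v'$, which is at distance more than $r/10$ from $y$. So $\mathcal N_y$ occurs. We conclude that
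\[
q\,P(\mathcal B\cap\mathcal R)\le\sum_{y\in\Lambda'}P(\mathcal N_y).
\]
By \eqref{eq:Ny}, $P(\mathcal B\cap\mathcal R)\le\epsilon/(4N_0)$ for large $m$, as required.
\end{proof}

\section{The key multi-scale estimate}\label{sec:key}
\subsection{Statement and proof of Theorem \ref{thm:discrete}}

\begin{prop}\label{prop:key}
There are $c>0$, $\ell_0$ and $r_0$ such that the following holds for all integers $\ell\ge\ell_0$ and $n\ge r_016^\ell$. Put $\rho=16^{-\ell}n$ and $\bar\rho=16^{-\ell/2}n$. With probability at least $1-e^{-c\ell}$:
\begin{itemize}
\item[\rm(a)] there is a family $\mathcal F$ of cubes of $\R^3$, each meeting $\gamma_n$ and of side at least $\rho$, whose union $F$ satisfies
\[
H_n(\gamma_n\setminus F)\le e^{-c\ell},\qquad|\gamma_n\cap F|\le e^{-c\ell}n^\beta,\qquad\sum_{Q\in\mathcal F}\side(Q)^\beta\le e^{-c\ell}n^\beta;
\]
\item[\rm(b)] a walk from any vertex within distance $4\rho$ of $\gamma_n$ hits $\gamma_n$ before moving a distance $20\bar\rho$ with probability at least $1-e^{-c\ell}$;
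\item[\rm(c)] $H_n(B(y,\rho))\le e^{-c\ell}\rho/n$ for every $y\in\gamma_n$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Take $\ell=\lfloor\log_{16}(n/r_0)\rfloor$ and $U=\gamma_n\cap F$, and use (a) and (c).
\end{proof}

The rest of this section proves Proposition \ref{prop:key}. We fix $\epsilon=e^{-300}$. We then fix $m$ so large that Proposition \ref{prop:onescale} holds with this $\epsilon$, and that the factor $Ce^{-cm}$ in Lemma \ref{lem:shield} is at most
\[
\alpha:=\tfrac12a_0m^{-8}.
\]
This also fixes $r_0$. From now on constants may depend on $m$. We write
\[
r_j=16^j,\qquad t_j=2^{-m^4}r_j,\qquad J=\{j:\rho\le r_j\le\bar\rho\}.
\]
We always take $\ell$ large. In particular $|J|\ge\ell/3$.

\subsection{Good scales}

Fix $x\in\Z^3$. For a set of edges $\Gamma$ and $r_j\ge r_0$, let $X_j$ be the indicator that at least one of the following holds:
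\begin{itemize}
\item $\Gamma$ has an arc in $\{y:4r_j\le\|y-x\|\le6r_j\}$ of diameter at least $r_j$ containing no $(m,t_j)$-screen;
\item $|\Tr_{r_j}(\Gamma)\cap B(z,2mt_j)|>m^8t_j^\beta$ for some $z$ with $3r_j\le\|z-x\|\le7r_j$.
\end{itemize}
The function $X_j$ is increasing. It depends only on edges in $\{r_j\le\|y-x\|\le9r_j\}$, and these annuli are disjoint. By Proposition \ref{prop:onescale}, $EX_j(\U)\le\epsilon$. For $k\ge0$ we also put
\[
M_k=r_k^{-\beta}\,\big|\Tr_{r_k}(\Gamma)\cap\{y:2r_k\le\|y-x\|<32r_k\}\big|.
\]
This is increasing and depends only on edges in $\{r_k\le\|y-x\|\le33r_k\}$. These annuli are disjoint for distinct $k$ of the same parity.

Given $A\ge1$, we say that the scale $j\in J$ is \emph{good at $x$} if, for $\Gamma=\gamma_n$,
\[
X_j=0\qquad\text{and}\qquad M_k\le A\,4^{j+1-k}\quad\text{for all }0\le k\le j+1.
\]
Let $\mathcal X$ be a set of at most $C16^{3\ell}$ vertices such that every point of $B(0,2n)$ is within $\rho$ of $\mathcal X$.

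\begin{lem}\label{lem:good}
One can choose $A$ so that, with probability at least $1-Ce^{-\ell}$, at least half of the scales in $J$ are good at each $x\in\mathcal X$.
\end{lem}

\begin{proof}
Fix $x$, and let $Y_k$ be the number of $j\in J$ with $k\le j+1$ and $M_k>A4^{j+1-k}$. The number of scales that are not good is at most $\Sigma_0+\Sigma_1+\Sigma_2$, where
\[
\Sigma_0=\sum_{k\text{ even}}Y_k,\qquad\Sigma_1=\sum_{k\text{ odd}}Y_k,\qquad\Sigma_2=\sum_{j\in J}X_j.
\]
These sums are increasing, so by \eqref{eq:dom} we may estimate them for $\Gamma=\U$. By \eqref{eq:NA}, $Ee^{300\Sigma_2}\le(1+e^{300}\epsilon)^{|J|}\le e^{|J|}$. Considering the largest $j$ counted by $Y_k$, we get
\[
e^{300Y_k}\le1+\sum_{j\in J,\ j+1\ge k}e^{300(j+2-k)}\,\mathbf 1\{M_k>A4^{j+1-k}\}.
\]
By Corollary \ref{cor:tree}(ii) with the moment of order $300$,
\[
\sum_k\big(Ee^{300Y_k}-1\big)\le|J|\sum_{i\ge0}e^{300(i+1)}\,C(A4^i)^{-300}\le|J|
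\]
if $A$ is large. Using \eqref{eq:NA} again, $Ee^{300\Sigma_0}$ and $Ee^{300\Sigma_1}$ are at most $e^{|J|}$. Hence each of the three sums exceeds $|J|/6$ with probability at most $e^{-49|J|}\le e^{-16\ell}$. A union bound over $\mathcal X$ completes the proof.
\end{proof}

We fix this $A$, and call the event of the lemma $\mathcal G$. We also need a lower bound on the capacity of the whole curve.

\begin{lem}\label{lem:cap}
If $k\ge1$ and $n\ge r_016^{k+2}$, then $P\big(\cp(\gamma_n)\ge c16^{-k}n\big)\ge1-e^{-k}$.
\end{lem}

\begin{proof}
Take $x=0$. There are at least $k$ values of $j$ with $16^{-k-2}n\le r_j\le16^{-2}n$. By \eqref{eq:dom} and \eqref{eq:NA}, with probability at least $1-\epsilon^k$ one of them has $X_j(\gamma_n)=0$. The curve crosses the corresponding annulus, so it contains an $(m,t_j)$-screen and has capacity at least $a_0t_j$.
\end{proof}

\subsection{Loss of affinity at a good scale}

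For $i\in\{0,\dots,4\}$ and $j\in\Z$, let $\mathcal P^i_j$ be the partition of $\R^3$ into the cubes
\[
16^j\Big(\tfrac i5(1,1,1)+v+[0,1)^3\Big),\qquad v\in\Z^3.
\]
For fixed $i$ these partitions are nested, because $16\equiv1\pmod5$. In each coordinate direction, the walls of the five partitions $\mathcal P^i_{j+2}$ are spaced $256r_j/5$ apart. So $B(x,8r_j)$ is cut by at most three of these partitions, and
\begin{equation}\label{eq:grid}
\text{for all $x$ and $j$ there is $i$ such that $B(x,8r_j)$ lies in one cube of $\mathcal P^i_{j+2}$.}
\end{equation}

Call $x\in\mathcal X$ \emph{interior} if it is within $\rho$ of $\gamma_n$ and at distance at least $600\bar\rho$ from both endpoints of $\gamma_n$. For $j\in J$, a cube $Q\in\mathcal P^i_{j+2}$ is \emph{marked} if $B(x,8r_j)\subset Q$ for some interior $x$ at which $j$ is good. Let $\nu$ be the uniform probability measure on the vertices of $\gamma_n$, and put
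\[
\mathcal A(Q)=\sqrt{H_n(Q)\,\nu(Q)},\qquad L=m^4+2.
\]
By the Cauchy--Schwarz inequality, the sum of $\mathcal A$ over disjoint subsets of a set $Q$ is at most $\mathcal A(Q)$.

\begin{lem}\label{lem:affinity}
There are constants $c,\kappa>0$ such that every marked cube $Q\in\mathcal P^i_{j+2}$ satisfies $|\gamma_n\cap Q|\ge c\,\side(Q)^\beta$ and
\[
\sum_{Q'\in\mathcal P^i_{j+2-L},\ Q'\subset Q}\mathcal A(Q')\le(1-\kappa)\,\mathcal A(Q).
\]
\end{lem}

\begin{proof}
Let $x$ be as in the definition, and write $r=r_j$ and $t=t_j$. The curve crosses the annulus $\{4r\le\|y-x\|\le6r\}$ and $X_j=0$. So it contains an $(m,t)$-screen whose centre $z$ is within $t$ of this annulus. Then $B(z,2mt)\subset B(x,8r)\subset Q$. In particular $|\gamma_n\cap Q|\ge a_0t^\beta$, which is the first claim.

Since $x$ is interior, every vertex of $\gamma_n\cap B(x,32r_{j+1})$ belongs to $\Tr_{r_k}(\gamma_n)$ for all $k\le j+1$. As $j$ is good, it follows that
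\begin{equation}\label{eq:masses}
|\gamma_n\cap B(z,2mt)|\le m^8t^\beta,\qquad|\gamma_n\cap Q|\le27+\sum_{k\le j+1}A\,4^{j+1-k}r_k^\beta\le Cr^\beta.
\end{equation}

We may assume that $H_n(Q)>0$. Let $H'$ and $\nu'$ be $H_n$ and $\nu$ conditioned on $Q$. The subcubes $Q'$ have side at most $t$. Let $F_1$ be the union of those that meet $B(z,t)$, and $F_2$ the union of those that meet $B(z,mt)$. The vertices of $F_1$ lie in $B(z,2t)$, and those of $F_2$ lie in $B(z,2mt)$. By Lemma \ref{lem:shield} and our choice of $m$,
\[
H'(F_1)\le\alpha H'(F_2).
\]
On the other hand $|\gamma_n\cap F_1|\ge a_0t^\beta$, so \eqref{eq:masses} gives
\[
\nu'(F_1)\ge2\alpha\,\nu'(F_2)\qquad\text{and}\qquad\nu'(F_1)\ge b
\]
for a constant $b>0$. The function $f=\mathbf 1_{F_1}-\alpha\mathbf 1_{F_2}$ is constant on each subcube and $|f|\le1$. We have shown that $\int f\,dH'\le0$ and $\int f\,d\nu'\ge b/2$. Therefore $\sum_{Q'}|\nu'(Q')-H'(Q')|\ge b/2$.

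For probability vectors $(p_k)$ and $(q_k)$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_k|p_k-q_k|\Big)^2\le\sum_k(\sqrt{p_k}-\sqrt{q_k})^2\sum_k(\sqrt{p_k}+\sqrt{q_k})^2=4-4\Big(\sum_k\sqrt{p_kq_k}\Big)^2.
\]
The second claim follows with $\kappa=b^2/32$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We work on the event $\mathcal G$ throughout, and prove the three claims in the order (b), (c), (a).

\medskip\noindent\emph{Proof of} (b).
Let $w$ be within $4\rho$ of $y\in\gamma_n$, and choose $x\in\mathcal X$ within $\rho$ of $y$. Let $j\in J$ be good at $x$ and not the smallest element of $J$, so that $\|w-x\|\le5\rho<r_j$. The curve crosses $\{4r_j\le\|\cdot-x\|\le6r_j\}$, so $\gamma_n\cap B(x,6r_j)$ has capacity at least $a_0t_j$. Apply \eqref{eq:hit}, with radius $7r_j$, at the first time the walk from $w$ is at distance $r_j$ from $x$. With conditional probability at least a constant $q>0$, it then hits $\gamma_n$ before leaving $B(x,15r_j)$. These trials occupy disjoint time intervals, and there are at least $|J|/2-1$ of them. So (b) holds, with failure probability at most $e^{-c_2\ell}$ for some $c_2>0$.

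\medskip\noindent\emph{Proof of} (c).
Choose $\delta\in(0,1/4)$ with $16^\delta\le e^{c_2/2}$. By Lemma \ref{lem:cap} we may assume, at the cost of probability $e^{-\delta\ell}$, that
\begin{equation}\label{eq:capgamma}
\cp(\gamma_n)\ge c\,16^{-\delta\ell}n.
\end{equation}
A walk escaping from a vertex of $\gamma_n\cap B(y,\rho)$ must leave $B(y,2\rho)$ without returning to this set, and must then avoid $\gamma_n$ forever. By the second bound in \eqref{eq:hit} and by (b), the sum of $e_{\gamma_n}$ over $\gamma_n\cap B(y,\rho)$ is at most $C\rho\,e^{-c_2\ell}$. Dividing by \eqref{eq:capgamma} gives (c).

\medskip\noindent\emph{Proof of} (a).
Let $V$ be the set of vertices of $\gamma_n$ at distance at least $601\bar\rho$ from both endpoints. By \eqref{eq:hit} and \eqref{eq:capgamma},
\begin{equation}\label{eq:ends}
H_n(\gamma_n\setminus V)\le C\bar\rho/\cp(\gamma_n)\le C16^{-\ell/4}.
\end{equation}
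Divide the marked cubes $Q\in\mathcal P^i_{j+2}$ into $5L$ classes, according to $i$ and to $j$ modulo $L$. Two cubes of the same class are nested or disjoint. Each $y\in V$ is within $\rho$ of an interior point of $\mathcal X$. By Lemma \ref{lem:good} and \eqref{eq:grid}, $y$ lies in marked cubes of at least $|J|/2$ different sizes. So it lies in at least $N:=\lfloor|J|/(10L)\rfloor$ marked cubes of a single class.

Fix a class. Let $\mathcal S_k$ be the family of its cubes that are strictly contained in exactly $k$ cubes of the class. The cubes of $\mathcal S_k$ are disjoint, and in particular $\sum_{Q\in\mathcal S_0}\mathcal A(Q)\le1$. Each cube of $\mathcal S_{k+1}$ lies in one of the subcubes $Q'$ into which Lemma \ref{lem:affinity} divides a cube of $\mathcal S_k$. Hence
\[
\sum_{Q\in\mathcal S_{k+1}}\mathcal A(Q)\le(1-\kappa)\sum_{Q\in\mathcal S_k}\mathcal A(Q).
\]
Let $\mathcal S$ be the union of the families $\mathcal S_{N-1}$ over all classes. It covers $V$, and for some $c_3>0$,
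\[
\sum_{Q\in\mathcal S}\min\{H_n(Q),\nu(Q)\}\le\sum_{Q\in\mathcal S}\mathcal A(Q)\le5L(1-\kappa)^{N-1}\le e^{-c_3\ell}.
\]

Take $\mathcal F=\{Q\in\mathcal S:H_n(Q)\ge\nu(Q)\}$. The other cubes of $\mathcal S$ have total harmonic measure at most $e^{-c_3\ell}$. Together with \eqref{eq:ends}, this gives the first bound in (a). Moreover,
\[
\sum_{Q\in\mathcal F}|\gamma_n\cap Q|\le e^{-c_3\ell}|\gamma_n|.
\]
Since $E|\gamma_n|\le Cn^\beta$, we have $|\gamma_n|\le e^{c_3\ell/2}n^\beta$ outside an event of probability $Ce^{-c_3\ell/2}$. This gives the second bound. The third follows from it because $\side(Q)^\beta\le C|\gamma_n\cap Q|$ for marked cubes, by Lemma \ref{lem:affinity}. Taking $c$ small and $\ell_0$ large absorbs all the constants. \qed

\section{Harmonic measure on the scaling limit}\label{sec:limit}

The complement of a simple curve in $\R^3$ is connected. By the Harnack inequality, any two of the measures $\omega^w$ are therefore bounded by constant multiples of each other. So it suffices to treat $\omega=\omega^w$ for $w=10\,\mathbf e_1$. Define its discrete counterpart by
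\[
\omega_n(F)=P_{nw}\big(\tau_{\gamma_n}<\infty,\ n^{-1}S(\tau_{\gamma_n})\in F\big).
\]
By \eqref{eq:pole}, $\omega_n(F)\le CH_n(nF)$ for every $F$.

\begin{lem}\label{lem:conv}
The random measures $\omega_n$ converge in law to $\omega$ for the weak topology.
\end{lem}

\begin{proof}
By Theorem \ref{thm:LS} and Skorokhod's theorem, we may assume that $n^{-1}\gamma_n\to\K$ almost surely in the Hausdorff metric. Independently, couple the walks from $nw$ so that after diffusive rescaling they converge locally uniformly to a Brownian motion $W$ from $w$. Let $\tau$ be the hitting time of $\K$ by $W$, and let $\sigma_{n,\ell}$ be the first time the $n$-th walk is within $16^{-\ell}n$ of $\gamma_n$. We let $n\to\infty$ and then $\ell\to\infty$.

Suppose $\tau<\infty$. For large $n$, the rescaled time $\sigma_{n,\ell}$ lies between the first times at which $W$ is within $2\cdot16^{-\ell}$ and within $16^{-\ell}/2$ of $\K$. Both times tend to $\tau$, so $n^{-1}S(\sigma_{n,\ell})\to W(\tau)$. Suppose instead that $\tau=\infty$. Then $W$ stays at a positive distance from $\K$. The walk visits $B(0,2n)$ after time $Tn^2$ with probability at most $CT^{-1/2}$, so $P(\tau=\infty,\,\sigma_{n,\ell}<\infty)\to0$.

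By Proposition \ref{prop:key}(b) and the strong Markov property, outside an event of probability $2e^{-c\ell}$, a walk with $\sigma_{n,\ell}<\infty$ first hits $\gamma_n$ within distance $20\cdot16^{-\ell/2}n$ of $S(\sigma_{n,\ell})$. So the rescaled hitting point of $\gamma_n$ converges in probability to $W(\tau)$, where both are set to an isolated cemetery point if there is no hit. Conditioning on the curves, $\int f\,d\omega_n\to\int f\,d\omega$ in probability for every bounded continuous $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The total mass of $\omega_n$ is at least $c\,\cp(\gamma_n)/n$. By Lemmas \ref{lem:cap} and \ref{lem:conv}, $\omega\ne0$ almost surely.

Let $c$ be the constant of Proposition \ref{prop:key} and $C$ that of \eqref{eq:pole}. Let $\mathcal C_\ell$ be the set of finite measures $\pi$ on $[-2,2]^3$ with the following two properties.
\begin{itemize}
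\item There is a family of closed cubes meeting $[-2,2]^3$, with sides at least $16^{-\ell}$ and $\sum\side(Q)^\beta\le e^{-c\ell}$, whose union $F_\ell$ satisfies $\pi(\R^3\setminus F_\ell)\le Ce^{-c\ell}$.
\item Every open cube of side $16^{-\ell}$ has $\pi$-measure at most $Ce^{-c\ell}16^{-\ell}$.
\end{itemize}
A family as in the first item has at most $16^{\beta\ell}$ members, so any sequence of such families has a convergent subsequence. By the Portmanteau theorem, $\mathcal C_\ell$ is therefore weakly closed. Proposition \ref{prop:key}(a),(c) and Lemma \ref{lem:conv} give $P(\omega\in\mathcal C_\ell)\ge1-e^{-c\ell}$. So almost surely $\omega\in\mathcal C_\ell$ for all large $\ell$. Fix $c'>0$ with $16^{c'}<e^{c}$. The second property gives part (ii) with exponent $1+c'$.

Let $F=\bigcup_k\bigcap_{\ell\ge k}F_\ell$. Since $\sum_\ell\omega(\R^3\setminus F_\ell)<\infty$, the set $F$ carries $\omega$. The cubes forming $F_\ell$ satisfy
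\[
\sum\side(Q)^{\beta-c'}\le16^{c'\ell}e^{-c\ell}\longrightarrow0.
\]
Hence $F$ has Hausdorff dimension at most $\beta-c'$.

It remains to show that $\mu(F)=0$. By Lemma \ref{lem:tail} and Theorem \ref{thm:LS}, we have $P(\mu(Q)>u\,\side(Q)^\beta)\le Ce^{-c''u}$ for some $c''>0$, all $u\ge1$, and every open cube $Q$ at distance at least $20\side(Q)$ from the unit sphere. Apply this with $u=k^2$ to the cubes of side $2^{1-k}$ centred at points of $2^{-k}\Z^3$. By the Borel--Cantelli lemma, almost surely, on each compact subset of the open unit ball, all balls of small radius $r$ have $\mu$-measure at most $Cr^\beta\log^2(1/r)$. Also $\mu$ does not charge the unit sphere, by Theorem \ref{thm:LS}. So $\mu$ vanishes on every set of dimension less than $\beta$, and in particular on $F$.
\end{proof}

\end{document}
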